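\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\numberwithin{equation}{section}

\title{Global and Quantitative Convergence of Gradient Flows\\ of Shallow Neural Networks with Signed Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

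\begin{document}
\maketitle

\begin{abstract}
We study the noiseless gradient flow of the population square loss for shallow ReLU networks in the mean-field scaling. Both layers are trained, the output weights are signed, the hidden weights are normalized, and the target is an even function on $\Sp^d$.
First, for an open and dense set of smooth targets, we show that there is a loss threshold, independent of the initial density, below which training always succeeds. The law of the weights then converges, and with high probability a network of width $N$ has loss $O(t^{-\beta}+N^{-\beta})$ at all times $t$, where $\beta=1+\frac1{d+3}$. This is below the Monte Carlo rate $1/N$.
Next, we prove that these rates hold globally, from every bounded and compactly supported initial density and for every ratio of learning rates, when the covariance of the target is close to an isotropic one with nonincreasing spectrum. This covers every smooth function shifted by a large constant and, almost surely, targets with sufficiently many outputs drawn from such an isotropic prior.
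Finally, for generic scalar targets and initializations covering all directions, the same rates hold unless the output of the network oscillates forever, which makes the theorem of Chizat and Bach quantitative.
The proofs combine Liouville's formula with an observability inequality. They use neither regularity nor lower bounds for the evolving density.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M:=\Sp^d/\{\pm1\}$, $d\ge1$, be endowed with the round metric and the normalized volume $dx$, so that functions on $M$ are even functions on the sphere. Let $\Omega:=\R^k\times M$. A probability measure $\rho$ on $\Omega$ describes a shallow network with $k$ outputs. Given a target $f_*\in C^\infty(M;\R^k)$ and a positive weight $q\in C^\infty(M)$, the output and the population loss of the network are
\begin{equation}\label{eq:loss}
f_\rho(x):=\int_\Omega a\,|\theta\cdot x|\,d\rho(a,\theta),\qquad \sE(\rho):=\frac12\int_M|f_\rho-f_*|^2q\,dx.
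\end{equation}
We are interested in the long-time behavior of the Wasserstein gradient flow of $\sE$,
\begin{equation}\label{eq:flow}
\left\{
\begin{array}{rcl}
\partial_t\rho_t+\diver(\rho_tv_t)&=&0\qquad\text{in }(0,\infty)\times\Omega,\\[2pt]
v_t(a,\theta)&=&-\big(\phi_t(\theta),\ \eta\nabla(a\cdot\phi_t)(\theta)\big),\\[2pt]
\phi_t(\theta)&=&\int_M|\theta\cdot x|\,(f_{\rho_t}-f_*)(x)\,q(x)\,dx,
\end{array}\right.
\end{equation}
where $\nabla$ is the gradient on $M$ and $\eta>0$ is the ratio between the learning rates of the two layers. For an empirical measure $\frac1N\sum_i\delta_{(a_i,\theta_i)}$, equation \eqref{eq:flow} is the gradient flow of a network of width $N$:
\[
\dot a_i=-N\partial_{a_i}\sE,\qquad \dot\theta_i=-\eta N\nabla_{\theta_i}\sE.
\]
We call a probability measure $\bar\rho$ on $\Omega$ \emph{admissible} if it has a bounded density and compact support. We write $\rho_t$ for the solution starting at $\bar\rho$, and $\rho^N_t$ for the solution starting at the empirical measure of $N$ independent samples of $\bar\rho$.

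\paragraph{Motivations.} Since $|z|=z_++(-z)_+$, equation \eqref{eq:flow} describes the training of a ReLU network whose neurons come in antipodal pairs, in the scaling of \cite{MMN,RV,CB}. The hidden weights stay on the sphere, as happens under weight normalization \cite{SK}. This is the partially $1$-homogeneous setting of \cite{CB}, also used for instance in \cite{BMZ}. By homogeneity, the weight $q$ accounts for any centered nondegenerate Gaussian law of the inputs. In this scaling the neurons move by amounts of order one, and the basic questions are whether the loss tends to zero, how fast, and how much of this survives at finite width.

\paragraph{Quantitative convergence.} The loss is not geodesically convex, and finite ReLU networks can have spurious local minima \cite{SS}. Chizat and Bach \cite{CB} proved that if the initial support is rich enough and the flow converges, then its limit is optimal; see \cite{PPP} for recent extensions. Their argument gives no rate. Local rates are known for targets made of finitely many neurons \cite{Ch,ZGJ}; in particular, Zhou, Ge and Jin \cite{ZGJ} found a width-independent loss threshold for such targets when all weights are positive.

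For targets represented by a density, the first rate is due to Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF}, whose work is our starting point. They treat infinitely wide networks with nonnegative weights. The initial density has to be regular, bounded from below, and close to the target to an extent that depends on its Sobolev norm. They leave signed weights open \cite[Remark 1.8]{CCCF}. Lin and Rigollet \cite{LR} later obtained a global rate $o(1/t)$ for Wasserstein flows of kernel discrepancies on probability measures, when the target is the uniform measure. At finite width, the uniform-in-time bounds of Glasgow and Bruna \cite{GB} assume that the mean-field loss decays faster than $t^{-2}$.

\paragraph{Nondegenerate targets.} Set
\[
s:=\frac{d+3}2,\qquad \beta:=1+\frac1{2s}=1+\frac1{d+3},\qquad \cH m(x):=\int_M|\theta\cdot x|\,dm(\theta).
\]
The operator $\cH$ is invertible and gains $s$ derivatives (Lemma~\ref{lem:H}). Hence every smooth target is represented by a unique smooth signed density $\nu:=\cH^{-1}f_*:M\to\R^k$.

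\begin{defn}\label{def:nondeg}
A smooth target $f_*$ is \emph{nondegenerate} if $0$ is a regular value of $\nu$, that is, if the $k\times k$ matrix
\[
G_{ij}:=|\nu|^2\delta_{ij}+\nabla\nu_i\cdot\nabla\nu_j
\]
is positive definite on $M$. It is \emph{$B$-nondegenerate} if $G\ge B^{-1}\mathrm{Id}$ on $M$ and $\|\nu\|_{H^{d+4}}\le B$.
\end{defn}

This condition is open. It is also dense: by Sard's theorem, for every smooth $g$ the target $g+b$ is nondegenerate for almost every $b\in\R^k$.

\subsection{Convergence below a loss threshold}

Our first main result says that, whatever happened earlier in training, the flow converges at a polynomial rate once the loss is below a level determined by the target.

\begin{thm}[Convergence below a threshold]\label{thm:threshold}
For every $B>0$ there is $\delta=\delta(d,q,B)>0$ with the following property. Let $k\ge1$, let $f_*$ be $B$-nondegenerate, let $\eta>0$, and let $\bar\rho$ be admissible. Suppose that $\sE(\rho_{t_0})<\delta$ for some $t_0\ge0$. Then there is $C>0$, independent of $t$ and $N$, such that the following hold:
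\begin{itemize}
\item[i)] (Infinite width). There is a probability measure $\rho_\infty$ with $f_{\rho_\infty}=f_*$ such that
\begin{equation}\label{eq:rate}
\sE(\rho_t)\le C(1+t)^{-\beta},\qquad W_2(\rho_t,\rho_\infty)\le C(1+t)^{-\frac{\beta-1}2}\qquad\forall t\ge0.
\end{equation}
\item[ii)] (Finite width). For every $N\ge1$, with probability at least $1-Ce^{-N/C}$,
\begin{equation}\label{eq:rateN}
\sE(\rho^N_t)\le C\big((1+t)^{-\beta}+N^{-\beta}\big)\qquad\forall t\ge0.
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}[On the exponents]
Sampling $N$ neurons from an exact representation of $f_*$ gives a loss of order $1/N$. By \eqref{eq:rateN}, training does polynomially better. An improvement over the Monte Carlo variance was obtained in \cite{CRBV}, in the limit $N\to\infty$ followed by $t\to\infty$ and under assumptions on the mean-field flow. No network of width $N$ has loss below $cN^{-1-3/d}$ (Lemma~\ref{lem:lower}), so the gain $\beta-1$ in the width has the optimal order $1/d$. The rate in time is slower than the perturbative rate of \cite{CCCF}, which uses the smoothness of the initial density. \fr
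\end{rmk}

\subsection{Global convergence results}

We now give conditions under which the threshold is reached. The \emph{covariance} of $f=(f_1,\dots,f_k)$ is the operator $\Sigma_f:=\sum_jf_j\otimes f_j$ on $L^2(M)$. We call a nonzero trace-class operator $\Sigma$ \emph{monotone isotropic} if it acts on the spherical harmonics of degree $\ell=0,2,4,\dots$ as multiplication by a nonnegative number which is nonincreasing in $\ell$. Examples are the heat kernels $e^{\tau\Delta}$ and the projection onto constants.

\begin{thm}[Global convergence]\label{thm:global}
Let $q\equiv1$, let $\Sigma$ be monotone isotropic, and let $B>0$. There is $\eps=\eps(d,\Sigma,B)>0$ such that the following holds for every $k\ge1$. If $f_*\in C^\infty(M;\R^k)$ satisfies
\[
\|\cH^{-1}f_*\|_{H^{d+4}}\le B\qquad\text{and}\qquad\|\Sigma_{f_*}-\Sigma\|_{\mathrm{tr}}\le\eps,
\]
then \eqref{eq:rate} and \eqref{eq:rateN} hold for every admissible $\bar\rho$ and every $\eta>0$.
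\end{thm}

\begin{cor}\label{cor:global}
Let $q\equiv1$ and $\gamma:=s+d+4$. In each of the following cases, \eqref{eq:rate} and \eqref{eq:rateN} hold for every admissible $\bar\rho$ and every $\eta>0$:
\begin{itemize}
\item[i)] (Shifted targets). $f_*=g+b$, where $g\in C^\infty(M;\R^k)$ is arbitrary, $b\in\R^k$ and $|b|>C_d\|g\|_{H^\gamma}$, for a constant $C_d$ depending only on $d$.
\item[ii)] (Random targets). $f_*=(g_1,\dots,g_k)$, where $g_1,g_2,\dots$ are i.i.d.\ smooth random functions such that $\mathbb E\|g_1\|^2_{H^\gamma}<\infty$ and $\mathbb E[g_1\otimes g_1]$ is monotone isotropic, and $k\ge k_0$ for an almost surely finite $k_0$.
\end{itemize}
\end{cor}

Point i) concerns targets of the same form as in \cite[Corollary 1.10]{CCCF}, but the initial network need not be close to the target. Point ii) applies, for example, to centered Gaussian fields with covariance $e^{\tau\Delta}$. These are not results on lazy training \cite{COB}: all the neurons may start in a tiny cap, and then they have to spread over the whole sphere.

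For the other nondegenerate targets we have the following.

\begin{thm}[General targets]\label{thm:general}
Let $f_*$ be nondegenerate, and let $\bar\rho$ be admissible with $\{a_0\}\times M\subset\supp\bar\rho$ for some $a_0\in\R^k$.
\begin{itemize}
\item[i)] (Slower hidden layer). There is $\eta_0>0$ such that \eqref{eq:rate} and \eqref{eq:rateN} hold for every $\eta\in(0,\eta_0]$.
\item[ii)] (Dichotomy). Let $k=1$. There is $\delta'=\delta'(q,f_*)>0$ such that, for every $\eta>0$, either \eqref{eq:rate} and \eqref{eq:rateN} hold, or
\[
\limsup_{t,t'\to\infty}\|f_{\rho_t}-f_{\rho_{t'}}\|_{L^2}\ge\delta'.
\]
\end{itemize}
\end{thm}

In particular, for a nondegenerate scalar target, the convergence hypothesis of \cite{CB} implies polynomial rates in both time and width.

\begin{rmk}[Limitations]
We do not exclude the second alternative in Theorem~\ref{thm:general} ii). The constants $\eps$, $k_0$ and $\delta'$ come from compactness arguments, and we do not estimate the time needed to reach the threshold, on which $C$ depends. Finally, the normalization of the hidden weights is essential in Lemma~\ref{lem:liouville}. Our results therefore do not cover the $2$-homogeneous parametrization that leads to the Wasserstein--Fisher--Rao flow of \cite{CCCF}. \fr
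\end{rmk}

\subsection{Quantitative convergence for kernel mean discrepancies}

The method also applies to the model case of \cite{CCCF} when the kernel is $C^2$. In the next statement only, $s$ is a free parameter.

\begin{thm}[Riesz discrepancies]\label{thm:riesz}
Let $s>\frac d2+1$, $\beta=1+\frac1{2s}$, and let $\nu$ be a smooth positive probability density on $\T^d$. There is $\delta=\delta(d,s,\nu)>0$ such that the following holds. Let $\bar\mu$ be a bounded probability density with $\|\bar\mu-\nu\|^2_{\dot H^{-s}}<\delta$, and let $\mu_t$ and $\mu^N_t$ solve
\[
\partial_t\mu=\diver\big(\mu\nabla(-\Delta)^{-s}(\mu-\nu)\big),
\]
starting respectively at $\bar\mu$ and at the empirical measure of $N$ independent samples of $\bar\mu$. Then there is $C>0$, independent of $t$ and $N$, such that, with probability at least $1-Ce^{-N/C}$,
\[
\|\mu_t-\nu\|^2_{\dot H^{-s}}\le C(1+t)^{-\beta},\qquad\|\mu^N_t-\nu\|^2_{\dot H^{-s}}\le C\big((1+t)^{-\beta}+N^{-\beta}\big)\qquad\forall t\ge0.
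\]
\end{thm}

In contrast with \cite[Theorem 1.4]{CCCF}, the threshold does not depend on $\bar\mu$, which may be discontinuous and vanish on open sets. In contrast with \cite{LR}, the target need not be uniform.

\subsection{Ideas of the proof}

Let $r=f_\rho-f_*$ be the residual, $E$ the loss, and $I=\|r\|^2_{H^1}$. The dissipation of $E$ sees the potential $\phi$ only where the neurons are. In \cite{CCCF} this is overcome by keeping the density bounded from below, through high-order energy estimates. We use instead the rate at which the flow expands volume in parameter space. For $q\equiv1$,
\[
\frac1\eta\int_\Omega\diver v\,d\rho=\int_M|\nabla r|^2-\int_M\phi\cdot\Delta\nu=:P.
\]
A cloud of neurons with controlled second moment cannot gain much volume, so $\int_0^TP\,dt$ is bounded from above. For probability measures and constant $\nu$, this is the entropy inequality of \cite{LR}. It is a dynamical counterpart of the instability of critical points under the splitting of neurons \cite{FA,SYS}. At finite width we apply Liouville's formula in $\Omega^N$, as Banerjee, Balasubramanian and Ghosal \cite{BBG} did for Stein variational gradient descent. The same bound then holds up to time $N$.

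For a general target, the term $\int\phi\cdot\Delta\nu$ is linear in the residual, and a priori it dominates when the loss is small. This is where nondegeneracy enters. It means that every function is a first-order variation of $\nu$ under reweighting and displacement. Applying the same variation to the network, we find
\[
\|\phi\|_{H^{-s}}\lesssim Q+\sqrt{EI},
\]
where $Q$ is controlled by the dissipation. Up to $Q$, the low frequencies of the residual are thus \emph{quadratically} small. This absorbs the linear term below a threshold. By interpolation, it also gives a \L ojasiewicz-type inequality, from which a dyadic iteration produces the exponent $\beta$.

Above the threshold, the flow accumulates at equilibria with $P\le0$. At an equilibrium, the output is the image of the target under an orthogonal projection $\Pi$. For a monotone isotropic covariance, $P$ is a weighted sum of squares of entries of $\Pi$, which vanishes only if $\Pi$ commutes with the covariance. This rules out spurious limits.

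\section{Well-posedness and volume estimates}

In Section~\ref{ssec:prelim} we fix the notation, in Section~\ref{ssec:wp} we record the well-posedness of \eqref{eq:flow}, and in Section~\ref{ssec:liouville} we prove the volume estimate.

\subsection{Preliminaries}\label{ssec:prelim}

Let $(e_i)_{i\ge0}$ be a real orthonormal basis of $L^2(M)$ made of even spherical harmonics, with $-\Delta e_i=\lambda_ie_i$ and $e_0=1$. For $\gamma\in\R$ we set $\|u\|^2_{H^\gamma}:=\sum_i(1+\lambda_i)^\gamma|\langle u,e_i\rangle|^2$, for scalar and for $\R^k$-valued distributions. Since $s-1>d/2$, the spaces $H^{s-1}\subset C^0$ and $H^s\subset C^1$ are algebras, $H^{s+1}\subset C^2$, and finite measures belong to $H^{1-s}$.

\begin{lem}[{\cite[Appendix D.2]{Bach}, \cite[Lemma 4.1]{CCCF}}]\label{lem:H}
On spherical harmonics of even degree $\ell$, the operator $\cH$ is the multiplication by a real number whose modulus is comparable to $(1+\ell)^{-s}$. Hence $\cH$ is symmetric, commutes with $\Delta$, and is an isomorphism from $H^\gamma(M)$ onto $H^{\gamma+s}(M)$ for every $\gamma\in\R$.
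\end{lem}

To every $m\in H^{1-s}(M;\R^k)$ we associate
\begin{gather*}
\sigma:=m-\nu,\qquad r:=\cH\sigma,\qquad\phi:=\cH(qr),\\
E:=\frac12\int_Mq|r|^2=\frac12\langle\phi,\sigma\rangle,\qquad I:=\|r\|^2_{H^1},\qquad P:=-\langle\Delta\phi,m\rangle.
\end{gather*}
By Lemma~\ref{lem:H}, with constants depending only on $d$ and $q$,
\begin{equation}\label{eq:norms}
\|\sigma\|^2_{H^{-s}}\approx\|\phi\|^2_{H^s}\approx E,\qquad\|\sigma\|^2_{H^{1-s}}\approx\|\phi\|^2_{H^{s+1}}\approx I.
\end{equation}
Writing $m=\sigma+\nu$ and using $-\langle\Delta\phi,\sigma\rangle=\sum_j\int\nabla(qr_j)\cdot\nabla r_j$, we get
\begin{equation}\label{eq:P}
P=\int_M\Big(q|\nabla r|^2+\sum_jr_j\nabla q\cdot\nabla r_j\Big)-\int_M\phi\cdot\Delta\nu\ \ge\ c_0I-CE-\Big|\int_M\phi\cdot\Delta\nu\Big|,
\end{equation}
where $c_0,C>0$ depend only on $q$. In particular, with $C$ depending also on $\nu$,
\begin{equation}\label{eq:Prough}
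P\ge c_0I-C(1+E).
\end{equation}

For a compactly supported probability measure $\rho$ on $\Omega$, we use this notation with $m=\int a\,\delta_\theta\,d\rho$. Then $\cH m=f_\rho$, $E=\sE(\rho)$, and $\phi$ is the potential in \eqref{eq:flow}. We also set
\[
D:=\int_\Omega\big(|\phi|^2+\eta|\nabla(a\cdot\phi)|^2\big)\,d\rho,\qquad Q:=\int_\Omega\big((1+|a|)|\phi|+|\nabla(a\cdot\phi)|\big)\,d\rho.
\]
Finally, we have
\begin{equation}\label{eq:K}
\phi=\int_MK(\cdot,\theta')\,dm(\theta')-\cH(qf_*),\qquad K(\theta,\theta'):=\int_M|\theta\cdot x||\theta'\cdot x|\,q(x)\,dx.
\end{equation}
The kernel $K$ is of class $C^2$, and it is smooth off the diagonal (Lemma~\ref{lem:K}).

\subsection{Well-posedness}\label{ssec:wp}

\begin{prop}\label{prop:wp}
Let $\eta\ge0$ and let $\rho_0$ be a compactly supported probability measure on $\Omega$. Then \eqref{eq:flow} has a unique global solution with locally bounded support. It is given by $\rho_t=(Z_t)_\#\rho_0$, where the flow maps $Z_t$ of $v$ are $C^1$ diffeomorphisms of $\Omega$, and it satisfies
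\begin{equation}\label{eq:diss}
E'(t)=-D(t)\qquad\forall t\ge0.
\end{equation}
For each $t$, the measure $\rho_t$ and its loss depend continuously on $(\rho_0,\eta)$, with respect to the distance $W_1$, among initial measures supported in a fixed compact set.
\end{prop}

\begin{proof}
By \eqref{eq:K}, the velocity has the form $v_t(z)=\int V_\eta(z,z')\,d\rho_t(z')$, with $V_\eta$ of class $C^1$ and affine in $\eta$. Dobrushin's theory for Lipschitz interactions \cite{Dob} gives existence, uniqueness, the Lagrangian representation and stability, as long as the support stays bounded. The map $\theta\mapsto|\theta\cdot x|$ is $C^1$ with values in $L^2(M)$ (Lemma~\ref{lem:K}), so the chain rule gives \eqref{eq:diss}. Hence $|\dot a|\le\|\phi_t\|_{L^\infty}\le CE(0)^{1/2}$ along characteristics, and the support stays bounded on bounded time intervals.
\end{proof}

Along a solution with $\eta>0$ we define
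\[
\Lambda(t):=\Big(1+\int|a|^2d\rho_0\Big)^{1/2}+\int_0^tD^{1/2}.
\]
Minkowski's inequality gives $1+\int|a|^2d\rho_t\le\Lambda(t)^2$. By the Cauchy--Schwarz inequality, and since $D\in L^1(0,\infty)$,
\begin{equation}\label{eq:Lambda}
Q\le C_\eta\Lambda D^{1/2}=C_\eta\Lambda\Lambda',\qquad\int_0^TQ\le C_\eta\Lambda(T)^2,\qquad\Lambda(T)^2=o(T)\quad\text{as }T\to\infty.
\end{equation}

\subsection{Liouville's formula}\label{ssec:liouville}

The next lemma is the only place where we use that $\bar\rho$ has a density.

\begin{lem}[Volume estimate]\label{lem:liouville}
Let $\bar\rho$ be admissible and $\eta>0$. There is $C>0$, independent of $T$ and $N$, such that the solution $\rho_t$ satisfies
\begin{equation}\label{eq:liouville}
\int_0^TP\,dt\le C\Lambda(T)^2
\end{equation}
for all $T\ge0$. Moreover, with probability at least $1-e^{-N}$, the solution $\rho^N_t$ satisfies \eqref{eq:liouville} for all $T\in\{1,\dots,N\}$.
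\end{lem}

\begin{proof}
Let $\omega(a,\theta):=\pi^{-k/2}e^{-|a|^2}$, which is a probability density on $\Omega$, and let $C_0:=\log(\pi^{k/2}\|\bar\rho\|_{L^\infty})$.

\smallskip\noindent\textbf{Step 1:} We first consider $\rho_t$. Let $J_T$ be the Jacobian of $Z_T$. Since $\diver v_t=-\eta\,a\cdot\Delta\phi_t$, Liouville's formula gives
\[
\int\log J_T\,d\bar\rho=\int_0^T\!\!\int\diver v_t\,d\rho_t\,dt=\eta\int_0^TP\,dt.
\]
By a change of variables, $\int\omega(Z_T)J_T\,d\bar\rho\le\|\bar\rho\|_{L^\infty}$. Jensen's inequality then yields
\[
\int\log J_T\,d\bar\rho\le C_0+\int|a|^2d\rho_T\le C_0+\Lambda(T)^2,
\]
and \eqref{eq:liouville} follows because $\Lambda\ge1$.

\smallskip\noindent\textbf{Step 2:} We now consider $\rho^N_t$. The $N$ neurons follow an autonomous $C^1$ vector field $\mathbf v$ on $\Omega^N$, whose flow and Jacobian we denote by $\mathbf Z_T$ and $\mathbf J_T$. Each neuron contributes to its own potential, so \eqref{eq:K} gives
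\[
\frac1N\diver\mathbf v=\eta P-\frac1{N^2}\sum_{i=1}^N\Big(kK(\theta_i,\theta_i)+\eta|a_i|^2(\nabla_\theta\cdot\nabla_{\theta'}K)(\theta_i,\theta_i)\Big)\ge\eta P-\frac{C\Lambda^2}N.
\]
Hence, for $T\le N$,
\[
\eta\int_0^TP\,dt\le\frac1N\log\mathbf J_T+C\Lambda(T)^2.
\]
Since $\mathbf Z_T$ is injective, a change of variables gives $\mathbb E[\omega^{\otimes N}(\mathbf Z_T)\mathbf J_T]\le\|\bar\rho\|^N_{L^\infty}$. By Markov's inequality, for each $T$ we have
\[
\frac1N\log\mathbf J_T\le2+C_0+\frac1N\sum_{i=1}^N|a_i(T)|^2\le2+C_0+\Lambda(T)^2
\]
outside an event of probability at most $e^{-2N}$. We conclude with a union bound, as $Ne^{-2N}\le e^{-N}$.
\end{proof}

\section{Quantitative convergence results}

In this section we prove Theorems~\ref{thm:threshold} and~\ref{thm:riesz}. The inequalities of Section~\ref{ssec:obs} hold for every compactly supported $\rho$, including empirical measures. In Section~\ref{ssec:iter} we turn them into a rate.

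\subsection{An observability inequality}\label{ssec:obs}

Throughout this subsection $f_*$ is $B$-nondegenerate, and constants depend only on $d$, $q$ and $B$. In particular, they do not depend on $k$ or $\eta$.

\begin{lem}\label{lem:obs}
For every compactly supported probability measure $\rho$ on $\Omega$,
\begin{equation}\label{eq:obs}
\|\phi\|_{H^{-s}}\le C\big(Q+\sqrt{EI}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta\in C^\infty(M;\R^k)$ with $\|\zeta\|_{H^s}\le1$. With $G$ as in Definition~\ref{def:nondeg}, set
\[
u:=G^{-1}\zeta,\qquad X:=\sum_ju_j\nabla\nu_j,\qquad\psi_j:=(\phi\cdot u)\nu_j-\diver(\phi_jX).
\]
Integrating by parts, we find
\begin{equation}\label{eq:repr}
\int_M\psi\cdot\nu=\int_M\Big((\phi\cdot u)|\nu|^2+\sum_j\phi_jX\cdot\nabla\nu_j\Big)=\int_M\phi\cdot Gu=\int_M\phi\cdot\zeta.
\end{equation}

Next we estimate $\psi$. Let $n:=\lceil s\rceil$. Since $n+1+d/2<d+4$, the Sobolev embedding gives $\sum_j\|\nu_j\|^2_{C^{n+1}}\le C$. Thus $G$, and therefore $G^{-1}$, has derivatives up to order $n$ bounded in operator norm. Multiplication by $G^{-1}$ is then bounded on $L^2$ and on $H^n$, hence on $H^s$ by interpolation. Using that $H^s$ is an algebra and the Cauchy--Schwarz inequality in $j$, we obtain
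\[
\|u\|_{H^s}+\|X\|_{H^s}\le C,\qquad\|\psi\|_{H^{s-1}}\le C\|\phi\|_{H^s}.
\]
By \eqref{eq:norms}, it follows that $|\langle\psi,\sigma\rangle|\le C\sqrt{EI}$. On the other hand, $u$, $\nu$, $X$ and $\diver X$ are bounded, so
\[
|\langle\psi,m\rangle|=\Big|\int_\Omega\big((\phi\cdot u)(a\cdot\nu)-(a\cdot\phi)\diver X-X\cdot\nabla(a\cdot\phi)\big)\,d\rho\Big|\le CQ.
\]
We insert $\nu=m-\sigma$ in the left-hand side of \eqref{eq:repr} and take the supremum over $\zeta$.
\end{proof}

\begin{lem}\label{lem:coercive}
There are $C>0$ and $\delta\in(0,1]$ such that, for every compactly supported probability measure $\rho$ on $\Omega$,
\begin{gather}
E^{2s+1}\le CI^{2s}\big(Q^2+EI\big),\label{eq:loj}\\
I\le C(P+Q)\qquad\text{whenever }E\le\delta.\label{eq:coercive}
\end{gather}
\end{lem}

\begin{proof}
Sobolev interpolation gives $\|\phi\|^{2s+1}_{H^s}\le\|\phi\|_{H^{-s}}\|\phi\|^{2s}_{H^{s+1}}$. Squaring, and using \eqref{eq:norms} and \eqref{eq:obs}, we get \eqref{eq:loj}.

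Since $s+2\le d+4$, we have $|\int\phi\cdot\Delta\nu|\le B\|\phi\|_{H^{-s}}$. Therefore \eqref{eq:P}, \eqref{eq:obs} and Young's inequality give, for some constant $C_1$,
\begin{equation}\label{eq:almost}
\frac{c_0}2I\le P+C_1(Q+E).
\end{equation}
By \eqref{eq:loj} and Young's inequality, for every $\tau>0$,
\[
E\le\big(\tau+CE^{\frac1{2s+1}}\big)I+C_\tau Q^2.
\]
Choose $\tau$ and $\delta\le1$ such that $\tau+C\delta^{1/(2s+1)}\le c_0/(4C_1)$, and let $E\le\delta$. If $Q\le1$, we obtain $C_1E\le\frac{c_0}4I+CQ$. If $Q>1$, the same bound holds because $E\le Q$. Inserting it in \eqref{eq:almost} proves \eqref{eq:coercive}.
\end{proof}

\subsection{A dyadic iteration}\label{ssec:iter}

We have no a priori bound on the output weights. The next lemma bounds $\Lambda$ and proves the decay of $E$ at the same time.

\begin{lem}\label{lem:iter}
Let $L\ge1$, let $n_0\ge1$ be an integer, and let $n_0\le n_1\le\infty$. Let $E,I:[0,\infty)\to[0,\infty)$ be continuous, with $E$ nonincreasing and of class $C^1$. Set $D:=-E'$ and $\Lambda(t):=\Lambda(0)+\int_0^tD^{1/2}$, where $E(0)\le L$ and $1\le\Lambda(0)\le L$. Suppose that
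\begin{gather}
E^{2s+1}\le LI^{2s}\big(\Lambda^2D+EI\big)\qquad\text{on }[0,\infty),\label{eq:hyp1}\\
\int_{2^{n-1}}^{2^n}I\,dt\le L\Lambda(2^n)^2\qquad\text{for all integers }n\in[n_0,n_1].\label{eq:hyp2}
\end{gather}
Then $E(2^n)\le C2^{-\beta n}$ for all integers $n\in[n_0,n_1]$, where $\beta=1+\frac1{2s}$ and $C=C(s,L,n_0)$.
\end{lem}

\begin{proof}
We write $E_n:=E(2^n)$, $\Lambda_n:=\Lambda(2^n)$ and $x_n:=2^{-n/2}\Lambda_n$.

\smallskip\noindent\textbf{Step 1:} Let $n\in[n_0,n_1]$. By Chebyshev's inequality, each of the bounds
\[
I(t)\le6Lx_n^2,\qquad D(t)\le6\cdot2^{-n}E_{n-1}
\]
fails on at most one third of $[2^{n-1},2^n]$. We evaluate \eqref{eq:hyp1} at a time when both hold. By the monotonicity of $E$ and $\Lambda$,
\begin{equation}\label{eq:rec}
E_n\le Cx_n^2E_{n-1}^{\frac1{2s+1}}\qquad\forall n\in[n_0,n_1].
\end{equation}

\smallskip\noindent\textbf{Step 2:} We prove a first, slow, decay. By the Cauchy--Schwarz inequality,
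\begin{equation}\label{eq:Lrec}
\Lambda_{n+1}\le\Lambda_n+2^{n/2}(E_n-E_{n+1})^{1/2}\qquad\forall n\ge0,
\end{equation}
that is, $x_{n+1}\le2^{-1/2}\big(x_n+(E_n-E_{n+1})^{1/2}\big)$. Since $x_0\le2L$ and $\sum_n(E_n-E_{n+1})\le L$, Young's convolution inequality gives $\sum_nx_n^2\le C$. Summing \eqref{eq:rec}, we find
\begin{equation}\label{eq:slow}
(n-n_0+1)E_n\le\sum_{j=n_0}^nE_j\le C\qquad\forall n\in[n_0,n_1].
\end{equation}

\smallskip\noindent\textbf{Step 3:} We show that $\Lambda_n$ is bounded on $[n_0,n_1]$. By \eqref{eq:rec} and \eqref{eq:Lrec},
\begin{equation}\label{eq:product}
\Lambda_{n+1}\le\Lambda_n\Big(1+CE_{n-1}^{\frac1{4s+2}}\Big)\qquad\forall n\in[n_0,n_1].
\end{equation}
The last factor is bounded, and by \eqref{eq:slow} it is at most $2^{1/4}$ for $n\ge n_0+C$. Hence $\Lambda_n\le C2^{n/4}$, and \eqref{eq:rec} gives $E_n\le C2^{-n/2}$. With this bound the product of the factors in \eqref{eq:product} is bounded, so $\Lambda_n\le C$.

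\smallskip\noindent\textbf{Step 4:} Now \eqref{eq:rec} reads $E_n\le C2^{-n}E_{n-1}^{1/(2s+1)}$. Since $\beta/(2s+1)=\beta-1$, the numbers $y_n:=2^{\beta n}E_n$ satisfy $y_n\le Cy_{n-1}^{1/(2s+1)}$. They are therefore bounded.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:threshold} and \ref{thm:riesz}}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\delta$ be given by Lemma~\ref{lem:coercive}, and fix an integer $n_0\ge1$ with $2^{n_0-1}\ge t_0$.

\smallskip\noindent\textbf{Step 1:} Consider any solution whose initial measure is supported in $\supp\bar\rho$ and such that $E(t_0)<\delta$. Suppose that it satisfies \eqref{eq:liouville} at $T=2^n$ for all $n\in[n_0,n_1]$. We check the hypotheses of Lemma~\ref{lem:iter}, with a constant $L$ that is the same for all such solutions.

The bounds on $E(0)$ and $\Lambda(0)$ follow from the compactness of $\supp\bar\rho$. Condition \eqref{eq:hyp1} follows from \eqref{eq:loj} and \eqref{eq:Lambda}. By \eqref{eq:Prough}, we have $P\ge-C$ at all times. Since $E\le\delta$ on $[t_0,\infty)$, the estimates \eqref{eq:coercive}, \eqref{eq:liouville} and \eqref{eq:Lambda} give, for $T=2^n$,
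\[
\int_{t_0}^TI\le C\int_{t_0}^T(P+Q)\le C\Big(\int_0^TP+Ct_0+\int_0^TQ\Big)\le C\Lambda(T)^2.
\]
This implies \eqref{eq:hyp2}. By Lemma~\ref{lem:iter} and the monotonicity of $E$,
\begin{equation}\label{eq:final}
E(t)\le C\big((1+t)^{-\beta}+2^{-\beta n_1}\big)\qquad\forall t\ge0.
\end{equation}

\smallskip\noindent\textbf{Step 2:} We prove point i). By Lemma~\ref{lem:liouville}, the solution $\rho_t$ satisfies \eqref{eq:final} with $n_1=\infty$. Moreover, $W_2(\rho_t,\rho_{t'})\le C_\eta\int_t^{t'}D^{1/2}$ for $t\le t'$, and
\[
\int_{2^n}^\infty D^{1/2}\le\sum_{j\ge n}\big(2^jE(2^j)\big)^{1/2}\le C2^{-\frac{\beta-1}2n}.
\]
Thus $\rho_t$ converges in $W_2$, at the stated rate, to some $\rho_\infty$. Since $f_\rho$ is continuous with respect to $W_2$, we have $f_{\rho_\infty}=f_*$.

\smallskip\noindent\textbf{Step 3:} We prove point ii). We may assume that $N\ge2^{n_0}$, as the other cases follow by increasing $C$. By Proposition~\ref{prop:wp}, there is $\tau>0$ such that $W_1(\rho^N_0,\bar\rho)\le\tau$ implies $\sE(\rho^N_{t_0})<\delta$. The former event has probability at least $1-Ce^{-N/C}$, by Hoeffding's inequality applied to a finite net of $1$-Lipschitz functions on $\supp\bar\rho$. On its intersection with the event of Lemma~\ref{lem:liouville}, estimate \eqref{eq:final} holds with $n_1=\lfloor\log_2N\rfloor$. This is \eqref{eq:rateN}.
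\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
Since $s>d/2+1$, the kernel of $(-\Delta)^{-s}$ is $C^2$, so the flow is well posed as in Proposition~\ref{prop:wp}. For a probability measure $\mu$, let $\sigma:=\mu-\nu$, $\phi:=(-\Delta)^{-s}\sigma$, and
\[
E:=\tfrac12\|\sigma\|^2_{\dot H^{-s}},\quad I:=\|\sigma\|^2_{\dot H^{1-s}},\quad D:=\int|\nabla\phi|^2d\mu,\quad Q:=\int|\nabla\phi|\,d\mu,\quad P:=-\int\Delta\phi\,d\mu.
\]
Then $P=I-\int\phi\Delta\nu$. With $\Lambda(t):=1+\int_0^tD^{1/2}$, the relations \eqref{eq:norms}, \eqref{eq:Prough}, \eqref{eq:diss}, \eqref{eq:Lambda} and the inequality in \eqref{eq:P} all hold. Lemma~\ref{lem:liouville} holds with the same proof and $\omega\equiv1$, because now $\frac1N\diver\mathbf v=P-c/N$ for a constant $c$.

To prove \eqref{eq:obs}, it suffices to test against smooth $\zeta$ with zero mean and $\|\zeta\|_{H^s}\le1$, as $\phi$ has zero mean. The function $\psi:=\nu^{-1}\nabla(-\Delta)^{-1}\zeta\cdot\nabla\phi$ satisfies
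\[
\int\psi\nu=\int\phi\zeta,\qquad\Big|\int\psi\,d\mu\Big|\le CQ,\qquad\|\psi\|_{H^{s-1}}\le C\|\phi\|_{H^s},
\]
which gives \eqref{eq:obs}. Lemma~\ref{lem:coercive} and the proof of Theorem~\ref{thm:threshold} use only these facts and $\Delta\nu\in H^s$, so they apply unchanged.
\end{proof}

\section{Global convergence}

In Section~\ref{ssec:traps} we identify a class of equilibria at which every solution accumulates. We then prove Theorem~\ref{thm:global} and Corollary~\ref{cor:global} in Section~\ref{ssec:iso}, and Theorem~\ref{thm:general} in Section~\ref{ssec:general}.

\subsection{Equilibria that do not expand volume}\label{ssec:traps}

\begin{defn}
We call $m\in H^{1-s}(M;\R^k)$ a \emph{trap} for the target $f_*$ if
\begin{itemize}
\item[(T1)] $\phi_im_j=0$ as distributions, for all $i,j\in\{1,\dots,k\}$;
\item[(T2)] $P\le0$;
\item[(T3)] $\phi(\theta)=0$ for some $\theta\in M$.
\end{itemize}
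\end{defn}

A trap need not be a measure. This allows for output weights that become unbounded as $t\to\infty$.

\begin{lem}\label{lem:traps}
Let $f_*$ be smooth. The set of its traps is compact in $H^{-s}$. Moreover, if $\bar\rho$ is admissible and $\eta>0$, there are times $t_n\to\infty$ such that $m_{t_n}$ converges in $H^{-s}$ to a trap. The loss of this trap is $\lim_{t\to\infty}\sE(\rho_t)$.
\end{lem}

\begin{proof}
Let $(m^n)$ be bounded in $H^{1-s}$. A subsequence converges to some $m$, weakly in $H^{1-s}$ and strongly in $H^{-s}$. Then $\phi^n\to\phi$ in $H^s$, hence uniformly, and $\phi^n_im^n_j\to\phi_im_j$ as distributions. Also, $r^n\to r$ weakly in $H^1$ and strongly in $L^2$, so $P\le\liminf_nP^n$ by the identity in \eqref{eq:P}.

For a trap, (T1) gives $2E=-\int\phi\cdot\nu\le CE^{1/2}$. Then (T2) and \eqref{eq:Prough} give $I\le C$. The traps thus form a bounded subset of $H^{1-s}$, and compactness follows from the previous paragraph.

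Consider now the solution $\rho_t$. For each $n$, \eqref{eq:liouville} and \eqref{eq:Lambda} give $\int_0^T(P+nQ)\le o(T)$. Hence there is $t_n\ge n$ with
\[
P(t_n)+nQ(t_n)\le\frac1n.
\]
By \eqref{eq:Prough}, $I(t_n)$ is bounded and $Q(t_n)\to0$. Since $Q$ bounds both $\min_M|\phi|$ and the total variation of $\phi_im_j$, a subsequence of $m_{t_n}$ converges to a trap.
\end{proof}

\subsection{Nearly isotropic targets}\label{ssec:iso}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that the statement is false. Then there are smooth targets $f^n$, with $k_n$ outputs and densities $\nu^n$, such that $\|\nu^n\|_{H^{d+4}}\le B$ and $\Sigma_n:=\Sigma_{f^n}\to\Sigma$ in trace norm, and for each of them the conclusion fails for some admissible $\bar\rho$ and some $\eta>0$. We write $\Sigma e_i=h_ie_i$. Note that $h_0>0$.

\smallskip\noindent\textbf{Step 1:} We first make targets with different numbers of outputs comparable. Set
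\[
g^n_i:=\Sigma_n^{1/2}e_i,\qquad g_i:=\Sigma^{1/2}e_i=\sqrt{h_i}\,e_i\qquad\forall i\ge0.
\]
The functions $g^n_i$ belong to the finite-dimensional space $V_n:=\operatorname{span}\{f^n_j\}_j$, and $\sum_ig^n_i\otimes g^n_i=\Sigma_n$. Therefore
\begin{equation}\label{eq:bilinear}
\sum_i\mathfrak b(g^n_i,g^n_i)=\sum_j\mathfrak b(f^n_j,f^n_j)\qquad\text{for every bilinear form $\mathfrak b$ on $V_n$}.
\end{equation}
In particular, $\sum_i\|g^n_i\|^2_{H^{s+d+4}}\le C$. The Powers--St\o rmer inequality \cite[Lemma 4.1]{PS} states that $\|\Sigma_n^{1/2}-\Sigma^{1/2}\|^2_{\mathrm{HS}}\le\|\Sigma_n-\Sigma\|_{\mathrm{tr}}$, so $\sum_i\|g^n_i-g_i\|^2_{L^2}\to0$. By Fatou's lemma and interpolation,
\begin{equation}\label{eq:gconv}
\sum_i\|g_i\|^2_{H^{s+d+4}}\le C,\qquad\sum_i\|g^n_i-g_i\|^2_{H^{s+d+3}}\to0.
\end{equation}

By \eqref{eq:bilinear}, we have $|\nu^n|^2\ge(\cH^{-1}g^n_0)^2$, and the right-hand side converges uniformly to a positive constant. For large $n$, the targets $f^n$ are thus $B'$-nondegenerate, with $B'$ independent of $n$. By Theorem~\ref{thm:threshold}, the loss of the corresponding solutions stays above $\delta=\delta(d,1,B')$. By Lemma~\ref{lem:traps}, each $f^n$ has a trap $m^n$ with $E^n\ge\delta$.

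\smallskip\noindent\textbf{Step 2:} We pass to the limit in the traps. Let $\Pi_n$ be the orthogonal projection of $L^2(M)$ onto $\operatorname{span}\{\cH m^n_j\}_j\subset H^1$. Testing (T1) with the constant $1$ gives $\langle r^n_i,\cH m^n_j\rangle=0$ for all $i,j$. Hence
\[
\cH m^n_j=\Pi_nf^n_j,\qquad r^n_j=\Pi_nf^n_j-f^n_j,\qquad P^n=\sum_j\int_M\nabla r^n_j\cdot\nabla\Pi_nf^n_j.
\]
Set $u^n_i:=\Pi_ng^n_i$ and $w^n_i:=u^n_i-g^n_i$. Then $\cH^{-1}u^n_i$ is a linear combination of the components of $m^n$, and $\cH w^n_i$ is a linear combination of the components of $\phi^n$. By \eqref{eq:bilinear} and (T1)--(T3), the families $(u^n_i)_i$, $(w^n_i)_i$, $(g^n_i)_i$ satisfy
\begin{equation}\label{eq:four}
\begin{gathered}
\sum_i\|w_i\|^2_{L^2}\ge2\delta,\qquad\sum_i\|\nabla u_i\|^2_{L^2}\le\sum_i\langle u_i,-\Delta g_i\rangle,\\
(\cH w_i)(\cH^{-1}u_j)=0\quad\forall i,j,\qquad\min_M|\cH w_0|=0,
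\end{gathered}
\end{equation}
where we omitted the index $n$.

Since $\|u^n_i\|_{L^2}\le\|g^n_i\|_{L^2}$, the second relation in \eqref{eq:four} and \eqref{eq:gconv} bound $\sum_i\|u^n_i\|^2_{H^1}$. Along a diagonal subsequence, each $u^n_i$ converges to some $u_i$, weakly in $H^1$ and strongly in $L^2$. By \eqref{eq:gconv}, the tails of $\sum_i\|u^n_i\|^2_{L^2}$ are uniformly small, so $\sum_i\|u^n_i-u_i\|^2_{L^2}\to0$. Set $w_i:=u_i-g_i$. We have $\cH w^n_i\to\cH w_i$ in $H^s$, and $\cH^{-1}u^n_j\rightharpoonup\cH^{-1}u_j$ in $H^{1-s}$. Hence all four relations in \eqref{eq:four} hold in the limit, the second by lower semicontinuity.

\smallskip\noindent\textbf{Step 3:} We show that these relations are incompatible in the limit. The third one gives $\langle w_i,u_j\rangle=0$ for all $i,j$. Thus $u_i=\Pi g_i=\sqrt{h_i}\,\Pi e_i$, where $\Pi$ is the orthogonal projection onto the closed span of the $u_j$. The numbers $\Pi_{ij}:=\langle\Pi e_i,e_j\rangle$ are symmetric and satisfy $\sum_j\Pi_{ij}^2=\Pi_{ii}$. So the second relation in \eqref{eq:four} reads
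\[
\sum_{i,j}h_i\lambda_j\Pi_{ij}^2\le\sum_{i,j}h_i\lambda_i\Pi_{ij}^2<\infty.
\]
Subtracting and symmetrizing, we obtain
\[
\sum_{i,j}(h_i-h_j)(\lambda_j-\lambda_i)\,\Pi_{ij}^2\le0.
\]
Since $\Sigma$ is monotone isotropic, $(h_i-h_j)(\lambda_j-\lambda_i)>0$ whenever $h_i\ne h_j$. Therefore $\Pi_{ij}=0$ whenever $h_i\ne h_j$.

The positive eigenvalues of $\Sigma$ have finite multiplicity, so each $u_i$ and each $w_i$ is a finite sum of spherical harmonics. In particular, $\cH w_i$ and $\cH^{-1}u_j$ are real analytic on the connected manifold $M$. By the first relation in \eqref{eq:four}, some $w_i$ is nonzero, and the third relation then forces $u_j=0$ for all $j$. But then $\cH w_0=-\cH g_0$ is a nonzero constant, which contradicts the fourth relation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
For $\lambda>0$, the map $(a,\theta)\mapsto(a/\lambda,\theta)$ sends solutions with data $(f_*,\eta)$ to solutions with data $(f_*/\lambda,\lambda^2\eta)$, and it preserves admissibility. It is therefore enough that a positive multiple of $f_*$ satisfies the hypotheses of Theorem~\ref{thm:global}.

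For point i), we take $f_*/|b|$ and $\Sigma=e_0\otimes e_0$, which is the covariance of the constant $b/|b|$. The hypotheses hold for $C_d$ large, since $\|\Sigma_f-\Sigma_{f'}\|_{\mathrm{tr}}\le\|f-f'\|_{L^2}(\|f\|_{L^2}+\|f'\|_{L^2})$.

For point ii), we take $k^{-1/2}f_*$ and $\Sigma=\mathbb E[g_1\otimes g_1]$. We apply the strong law of large numbers in $\R$ and in the separable Banach space of trace-class operators. Almost surely, $\frac1k\sum_{j\le k}\|g_j\|^2_{H^\gamma}$ is bounded and $\frac1k\sum_{j\le k}g_j\otimes g_j\to\Sigma$ in trace norm.
\end{proof}

\subsection{General targets}\label{ssec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\delta$ be the threshold of Theorem~\ref{thm:threshold}, which does not depend on $\eta$.

\smallskip\noindent\textbf{Step 1:} We prove point i). Let $\bar\mu$ be the marginal of $\bar\rho$ on $M$, which has full support. For $\eta=0$ the residual solves
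\[
\partial_tr=-\mathcal Lr,\qquad\mathcal Lr:=\cH\big(\cH(qr)\,\bar\mu\big).
\]
The operator $\mathcal L$ is bounded and self-adjoint on $L^2(q\,dx)$, with quadratic form $\int|\cH(qr)|^2d\bar\mu$. It is therefore nonnegative and injective. By the spectral theorem, $r_t\to0$, so $E(t_0)<\delta$ for some $t_0$. By Proposition~\ref{prop:wp}, the same inequality holds for all small $\eta>0$, and Theorem~\ref{thm:threshold} applies.

\smallskip\noindent\textbf{Step 2:} From now on $k=1$. We claim that every trap $m\ne\nu$ has an open neighborhood $\mathcal N_m$ in $H^{-s}$ such that, for every $\bar\rho$ as in the statement and every $\eta>0$, we have $m_t\notin\mathcal N_m$ at arbitrarily large times. We follow the escape argument of \cite{CB,PPP}. The Sard-type property assumed there can be checked directly in our setting.

Let $\phi\not\equiv0$ be the potential of $m$. If $\chi\in C^\infty_c(\{\phi\ne0\})$, then $\chi/\phi\in H^{s-1}$, and (T1) gives $\langle m,\chi\rangle=0$. Thus $m$ vanishes on $\{\phi\ne0\}$. By \eqref{eq:K} and Lemma~\ref{lem:K}, $\phi$ is smooth on this set. Up to changing the signs of $a$ and $f_*$, we may assume that $\min\phi<0$. By Sard's theorem, there is $c>0$ such that $U:=\{\phi<-c\}$ is nonempty and $\nabla\phi\ne0$ on $\partial U$. Since $H^s\subset C^1$, we can choose $\mathcal N_m$ so that the potential $\tilde\phi$ of each of its elements satisfies
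\[
\tilde\phi\le-\frac c2\quad\text{on }\overline U,\qquad\nabla\tilde\phi\cdot\nabla\phi>0\quad\text{on }\partial U.
\]

Suppose that $m_t\in\mathcal N_m$ for all $t\ge t_1$. Along a characteristic $(a_t,\theta_t)$ and for $t\ge t_1$, we have $\dot a_t\ge c/2$ when $\theta_t\in\overline U$. When $\theta_t\in\partial U$, the derivative $\frac d{dt}\phi(\theta_t)=-\eta a_t\nabla\phi_t\cdot\nabla\phi$ has the sign of $-a_t$. This has two consequences:
\begin{itemize}
\item[a)] The open set $O:=(0,\infty)\times U$ is forward invariant.
\item[b)] If $T\ge t_1$, $\theta_T\in U$ and $a_T\le0$, then $\theta_t\in U$ on $[t_1,T]$, and hence $a_{t_1}\le-c(T-t_1)/2$.
\end{itemize}
Since $\supp\rho_{t_1}$ is compact, b) shows that for $T$ large every point of $\supp\rho_T$ with $\theta\in U$ belongs to $O$. Such a point exists. Indeed, the map sending $\theta\in M$ to the second component of $Z_T(a_0,\theta)$ is homotopic to the identity, so it has degree $1$ modulo $2$ and is onto. Therefore $\rho_T(O)>0$. By a), we get $D(t)\ge\frac{c^2}4\rho_T(O)$ for all $t\ge T$. This contradicts \eqref{eq:diss} and proves the claim.

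\smallskip\noindent\textbf{Step 3:} We prove point ii). By Lemma~\ref{lem:traps}, the set $\mathscr T$ of traps with $E\ge\delta$ is compact in $H^{-s}$. Hence there is $\tau=\tau(q,f_*)>0$ such that every ball of radius $\tau$ centered in $\mathscr T$ is contained in some $\mathcal N_m$.

If \eqref{eq:rate} or \eqref{eq:rateN} fails, then $\sE(\rho_t)\ge\delta$ for all $t$, by Theorem~\ref{thm:threshold}. By Lemma~\ref{lem:traps}, $m_t$ accumulates at a point of $\mathscr T$. By Step 2, it also leaves the ball of radius $\tau$ around this point at arbitrarily large times. Thus $\limsup_{t,t'\to\infty}\|m_t-m_{t'}\|_{H^{-s}}\ge\tau$, and we conclude by Lemma~\ref{lem:H}.
\end{proof}

\appendix
\section{Kernel estimates}

We collect here the regularity of the kernel and the lower bound for networks of finite width.

\begin{lem}\label{lem:K}
For $j=0,1,2$, the map $\theta\mapsto\Phi_\theta:=\cH\delta_\theta$ is of class $C^j$ with values in $H^{1-j}(M)$. The kernel $K$ in \eqref{eq:K} belongs to $C^2(M\times M)$ and is smooth off the diagonal.
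\end{lem}

\begin{proof}
The space $H^{s-1+j}$ embeds in $C^{j,\alpha}$ for $\alpha<1/2$. Hence $\theta\mapsto\delta_\theta$ is $C^j$ with values in $H^{1-s-j}$, and the first claim follows from Lemma~\ref{lem:H}. We have $K(\theta,\theta')=\langle\Phi_\theta,q\Phi_{\theta'}\rangle$, and this pairing is continuous on $H^{1-i}\times H^{1-j}$ when $i+j\le2$. So $K\in C^2$.

By homogeneity, $K(\theta,\theta')=\int_{\R^{d+1}}|\theta\cdot x||\theta'\cdot x|\,\tilde q(x)\,dx$ for some $\tilde q\in C^\infty_c(\R^{d+1}\setminus\{0\})$. Off the diagonal of $M\times M$, the vectors $\theta$ and $\theta'$ are linearly independent. Locally, they are the first two rows of an invertible matrix $A$ that depends smoothly on them. Then
\[
K(\theta,\theta')=|\det A|^{-1}\int_{\R^{d+1}}|y_1||y_2|\,\tilde q(A^{-1}y)\,dy,
\]
which is smooth.
\end{proof}

The last lemma is the classical bump-function lower bound for quadrature rules; see for instance \cite{BCCGST}.

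\begin{lem}\label{lem:lower}
Let $f_*\not\equiv0$ be smooth. There is $c>0$ such that $\sE(\rho)\ge cN^{-1-3/d}$ for every $N\ge1$ and every $\rho$ supported on $N$ points.
\end{lem}

\begin{proof}
Some component $\nu_j$ is bounded away from zero on a ball. This ball contains $2N$ disjoint balls of radius comparable to $N^{-1/d}$, and at least $N$ of them carry no neuron. Let $\psi$ be the sum of rescaled copies of a fixed nonnegative bump function, placed in $N$ such balls. Then $|\langle\sigma_j,\psi\rangle|=|\int\nu_j\psi|\ge c$. By interpolation between integer orders, $\|\psi\|_{H^s}\le CN^{s/d}$. Hence \eqref{eq:norms} gives $E\ge cN^{-2s/d}=cN^{-1-3/d}$.
\end{proof}

\begin{thebibliography}{BCC+14}

\bibitem[Bac17]{Bach} F.~Bach. Breaking the curse of dimensionality with convex neural networks. \emph{J. Mach. Learn. Res.} 18(19):1--53, 2017.

\bibitem[BBG24]{BBG} S.~Banerjee, K.~Balasubramanian, and P.~Ghosal. Improved finite-particle convergence rates for Stein variational gradient descent. arXiv:2409.08469, 2024.

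\bibitem[BCC+14]{BCCGST} L.~Brandolini, C.~Choirat, L.~Colzani, G.~Gigante, R.~Seri, and G.~Travaglini. Quadrature rules and distribution of points on manifolds. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 13:889--923, 2014.

\bibitem[BMZ25]{BMZ} R.~Berthier, A.~Montanari, and K.~Zhou. Learning time-scales in two-layers neural networks. \emph{Found. Comput. Math.}, 2025.

\bibitem[CB18]{CB} L.~Chizat and F.~Bach. On the global convergence of gradient descent for over-parameterized models using optimal transport. \emph{NeurIPS}, 2018.

\bibitem[CCCF26]{CCCF} L.~Chizat, M.~Colombo, R.~Colombo, and X.~Fern\'andez-Real. Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies. arXiv:2603.01977, 2026.

\bibitem[Chi22]{Ch} L.~Chizat. Sparse optimization on measures with over-parameterized gradient descent. \emph{Math. Program.} 194:487--532, 2022.

\bibitem[COB19]{COB} L.~Chizat, E.~Oyallon, and F.~Bach. On lazy training in differentiable programming. \emph{NeurIPS}, 2019.

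\bibitem[CRBV20]{CRBV} Z.~Chen, G.~Rotskoff, J.~Bruna, and E.~Vanden-Eijnden. A dynamical central limit theorem for shallow neural networks. \emph{NeurIPS}, 2020.

\bibitem[Dob79]{Dob} R.~L.~Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.} 13:115--123, 1979.

\bibitem[FA00]{FA} K.~Fukumizu and S.~Amari. Local minima and plateaus in hierarchical structures of multilayer perceptrons. \emph{Neural Networks} 13:317--327, 2000.

\bibitem[GB26]{GB} M.~Glasgow and J.~Bruna. Uniform-in-time weak propagation-of-chaos in shallow neural networks. arXiv:2605.22010, 2026.

\bibitem[LR26]{LR} Z.~Lin and P.~Rigollet. Sharp convergence of Wasserstein gradient flows for spectrally nonnegative interaction energies. arXiv:2609.27008, 2026.

\bibitem[MMN18]{MMN} S.~Mei, A.~Montanari, and P.-M.~Nguyen. A mean field view of the landscape of two-layer neural networks. \emph{Proc. Natl. Acad. Sci. USA} 115:E7665--E7671, 2018.

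\bibitem[PPP26]{PPP} R.~Petit, C.~Poon, and G.~Peyr\'e. On the global convergence of gradient flow for wide shallow models beyond homogeneous nonlinearities. arXiv:2605.10775, 2026.

\bibitem[PS70]{PS} R.~T.~Powers and E.~St\o rmer. Free states of the canonical anticommutation relations. \emph{Comm. Math. Phys.} 16:1--33, 1970.

\bibitem[RV22]{RV} G.~Rotskoff and E.~Vanden-Eijnden. Trainability and accuracy of artificial neural networks: an interacting particle system approach. \emph{Comm. Pure Appl. Math.} 75:1889--1935, 2022.

\bibitem[SK16]{SK} T.~Salimans and D.~P.~Kingma. Weight normalization: a simple reparameterization to accelerate training of deep neural networks. \emph{NeurIPS}, 2016.

\bibitem[SS18]{SS} I.~Safran and O.~Shamir. Spurious local minima are common in two-layer ReLU neural networks. \emph{ICML}, 2018.

\bibitem[SYS21]{SYS} I.~Safran, G.~Yehudai, and O.~Shamir. The effects of mild over-parameterization on the optimization landscape of shallow ReLU neural networks. \emph{COLT}, 2021.

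\bibitem[ZGJ21]{ZGJ} M.~Zhou, R.~Ge, and C.~Jin. A local convergence theory for mildly over-parameterized two-layer neural network. \emph{COLT}, 2021.

\end{thebibliography}

\end{document}
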